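# A short proof that safe entailment in separation logic is 2EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echenim, Iosif and Peltier proved that safe entailment in separation logic with inductive definitions is 2EXPTIME-complete. Their proof reduces the problem to the established fragment and imports both complexity bounds from earlier papers. We prove both bounds directly. For the upper bound, we express satisfaction of the consequent as one linear equation whose partial sums along a derivation of the antecedent have few terms. A tree automaton can therefore check the equation. The argument takes four short lemmas, needs no condition on the antecedent, and also covers the established fragment. The only external theorem used is that alternating exponential space equals 2EXPTIME.

## 1. Previous results and what is new

Iosif, Rogalewicz and Šimáček [8] proved that entailment is decidable for progressing, connected and established rules. Matheja, Pagel and Zuleger [11], completing the approach of [10], gave a doubly exponential algorithm. Echenim, Iosif and Peltier proved the matching lower bound [4] and gave a second algorithm, for *restricted* problems [5]. Both algorithms compute sets of formulas that describe partial unfoldings, and both require a theory of how these sets compose. Echenim and Peltier [7] later gave a more modular proof for the established class, by eliminating equalities and bounding proofs in a sequent calculus.

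The main theorem of [6] is that the more general *safe* entailment problem is 2EXPTIME-complete. Its proof adds fields and dummy cells to heaps, transforms the rules on each side, proves the transformations correct, and then invokes the theorem for established problems. I know of no other proof for the safe class.

**The contribution of this paper is a direct proof that replaces both the reduction and the results it invokes.** The upper bound leaves the inductive rules and the heaps unchanged, and uses no auxiliary logic of partial unfoldings. The proof also gives three things beyond the theorem of [6]:

- The rules of the antecedent need not be progressing.
- One algorithm decides safe and established problems. The two correctness proofs differ in one paragraph.
- The running time is $2^{2^{O(w^2\log n)}}$ for size $n$ and width $w$. The bound stated in [6] for established problems has $w^8$ in place of $w^2$.

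Several ingredients are known. Restricting to models without accidental aliasing is the idea of the normal structures of [5]. That connectivity limits the number of calls crossing a cut underlies [5, 10, 11]. Automata on unfolding trees were used for Datalog containment in [3] and for a smaller fragment of separation logic in [9]. Taking states up to renaming is standard for automata over infinite alphabets [1]. Describing derivations by balance equations and ranks is familiar from Parikh images [13]. The lower bound follows the usual "guess an error" scheme [4, 12].

## 2. Definitions and statement

We use the logic of [6]. Fix a number $\kappa$ of fields and a countably infinite set $L$ of locations containing a special element $\bot$. Variables take values in $L\setminus\{\bot\}$. A *cell* is an expression $\ell\mapsto(\ell_1,\dots,\ell_\kappa)$, with *address* $\ell\ne\bot$. A *heap* is a finite set of cells with distinct addresses.

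Formulas are built with $*$, $\vee$ and $\exists$ from the atoms
$$x\approx y,\qquad x\not\approx y,\qquad x\mapsto(y_1,\dots,y_\kappa),\qquad p(x_1,\dots,x_k),$$
where the fields $y_i$ may also be $\bot$. Equations and disequations require the heap to be empty, a points-to atom describes a one-cell heap, and $*$ splits the heap into two disjoint parts.

Predicates have the least interpretation closed under a given finite set of *rules* $p(x_1,\dots,x_k)\Leftarrow\pi$. The $x_i$ are distinct, $\pi$ is a $*$-conjunction of atoms, and the other variables of $\pi$ are *existential*. A rule is *progressing* if its body has exactly one points-to atom and this atom has the form $x_1\mapsto(y_1,\dots,y_\kappa)$. It is *connected* if, in addition, the first argument of every predicate atom in its body is one of the $y_i$.

An *entailment problem* consists of a set of rules, a quantifier-free formula $\varphi$ and a formula $\psi$. It is *valid* if $(s,h)\models\varphi$ implies $(s,h)\models\psi$, for all heaps $h$ and all stores $s$ assigning values to the free variables of $\varphi$ and $\psi$. Bound variables are named apart from each other and from the free ones. The *size* $n$ is the total length of the problem. The *width* $w\le n$ is the largest length of $\varphi$, $\psi$ or a rule. A rule is a *left* (*right*) rule if its predicate is reachable from $\varphi$ (from $\psi$) through the rules.

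The *fv-profile* $\lambda$ assigns to each predicate a set of argument positions. Arguments in these positions are *$\lambda$-arguments*. It is the largest assignment such that:

- every $\lambda$-argument in $\psi$ is free in $\psi$;
- every $\lambda$-argument in the body of a right rule is a $\lambda$-argument of its head.

Call a variable *pinned* in $\psi$ if it is free in $\psi$, and pinned in a right rule if it is a $\lambda$-argument of the head. Consider three conditions.

- **(Conn)** Every right rule is progressing, and the first argument of each predicate atom in its body is pinned or is a field of its points-to atom.
- **(Diseq)** Every disequation in $\psi$ or in a right rule has a pinned side.
- **(Est)** Every left rule is *established*: in each predicate-free unfolding of its body, each existential variable is linked by a possibly empty chain of equations to the source of a points-to atom.

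A problem is *safe* [6] if (Conn) and (Diseq) hold, all rules are progressing, and the $\lambda$-arguments in $\psi$ and one side of each disequation of $\psi$ are free in $\varphi$.

**Theorem.**

1. *Problems satisfying (Conn) and at least one of (Diseq) and (Est) can be decided in time $2^{2^{O(w^2\log n)}}$.*
2. *For every $\kappa\ge2$, validity is 2EXPTIME-hard, even for safe problems whose rules are all progressing, connected and established.*

*In particular, safe entailment is 2EXPTIME-complete.*

The assumption $\kappa\ge 2$ for hardness is implicit in [6], whose lower bound comes from the two-field construction of [4].

## 3. The upper bound

### 3.1 Derivations

Up to permutations of $L\setminus\{\bot\}$ there are at most $(2w)^{2w}$ stores, and we treat each separately. So fix a store $s$, and write $h\models\psi$ for $(s,h)\models\psi$. The *constants* are $\bot$ and the values of $s$. There are at most $2w+1$ of them.

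Distribute $*$ over $\vee$ and drop the quantifiers. This turns each of $\varphi$ and $\psi$ into at most $2^w$ conjunctions of length at most $w$. Make these the bodies of rules for two new nullary predicates $\Phi$ and $\Psi$.

An *instance* is a rule with an assignment of values to its variables that satisfies its equations and disequations. For the rules of $\Phi$ and $\Psi$, the assignment must agree with $s$ on the free variables of $\varphi$ and $\psi$. An instance has a *head*, a list of *calls* (the predicate atoms of its body), and a list of cells. All of these are written with locations in place of variables.

A *derivation* of an atom $A$ is a finite ordered tree $T$ of instances such that the root has head $A$ and the calls of each node are, in order, the heads of its children. Write $T(v)$ for the instance at node $v$, $T_v$ for the subtree at $v$, and $h(T)$ for the multiset of all cells of $T$. The least-fixed-point semantics says exactly this:

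> A heap $h$ satisfies $\varphi$ (respectively $\psi$) iff $h=h(T)$ for some derivation $T$ of $\Phi$ (respectively $\Psi$).

By induction from the root, pinned variables take constants as values throughout any derivation of $\Psi$.

A *renaming* is a permutation of $L$ that fixes every constant. The *pattern* $[e]$ of an expression $e$ is its class up to renaming. The *shape* of a derivation is the tree obtained by replacing each instance by its pattern. Shapes are trees over a finite alphabet.

### 3.2 Proper derivations suffice

A location is *new* in an instance if it occurs in the instance, does not occur in its head, and is not a constant. An instance makes the following *claims*:

- $\mathrm{new}(\ell)$, for each of its new locations $\ell$;
- $\mathrm{alloc}(\ell)$, once for each of its cells with address $\ell$.

A derivation $T$ is *proper* if no claim is made twice in it. In that case $h(T)$ is a heap.

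**Lemma 1.** *Let $T'$ be a derivation of $\Phi$ such that $h(T')$ is a heap.*

*(a) Some proper derivation $T$ has the same shape as $T'$.*

*(b) Assume (Diseq) or (Est). For every such $T$, if $h(T)\models\psi$ then $h(T')\models\psi$.*

*Proof.* Working from the root down, replace each instance of $T'$ by a renamed copy whose head is the call already chosen at its parent and whose new locations have not been used before. This gives a derivation of the same shape in which no location is new twice.

Let $T$ be any derivation with these two properties. Choose renamings $g_v$ with $g_v(T(v))=T'(v)$. Define $f:L\to L$ by $f(\ell)=g_v(\ell)$ if $\ell$ is new in $T(v)$, and $f(\ell)=\ell$ if $\ell$ is new nowhere. Then $f$ fixes the constants and maps non-constants to non-constants.

By induction from the root, $f$ agrees with $g_v$ on $T(v)$. This is clear on constants and new locations. On the arguments of the head, $g_v$ agrees with the renaming chosen at the parent, because both send the head of $T(v)$ to the head of $T'(v)$. Hence $f(T)=T'$. Two cells of $T$ with the same address would give two such cells in $T'$, so $T$ is proper. This proves (a).

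For (b), let $U$ be a derivation of $\Psi$ with $h(U)=h(T)$. The map $f$ preserves all equations, and all disequations with a constant side. Under (Diseq), $f(U)$ is therefore a derivation of $\Psi$, and its cells are $f(h(T))=h(T')$.

Now assume (Est). Every non-constant location of $T$ is new somewhere, so it is the value of an existential variable of a left rule, and hence an address of $h(T)$. Since $h(T')$ is a heap, $f$ is injective on these addresses. So $f$ agrees on $T$ with a renaming, and we apply that renaming to $U$. ∎

Let $P$ be the set of shapes of proper derivations of $\Phi$. Let $Q$ be the set of shapes of proper derivations $T$ of $\Phi$ with $h(T)\models\psi$. Then
$$\text{the entailment holds for the store } s\quad\Longleftrightarrow\quad P\subseteq Q. \tag{1}$$
The forward direction is immediate. Conversely, let $h(T')$ be a model of $\varphi$. The shape of $T'$ lies in $P$ by (a), hence in $Q$, so $h(T')\models\psi$ by (b).

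It remains to build tree automata for $P$ and $Q$.

### 3.3 The consequent as a linear equation

A *stamped atom* $A^t$ is a predicate atom $A$ over locations together with a rational number $t$. A *stamped instance* is an instance with stamps on its head and calls, such that each call has a larger stamp than the head. From now on, a renaming also applies an increasing bijection of $\mathbb Q$ to the stamps.

We work with formal integer combinations of cells and stamped atoms, and identify a multiset with the sum of its elements. For a stamped instance $d$, put
$$\partial d=\mathrm{head}(d)-\mathrm{calls}(d)-\mathrm{cells}(d).$$

**Lemma 2.** *A heap $h$ satisfies $\psi$ iff there is a finite multiset $D$ of stamped instances with*
$$h+\sum_{d\in D}\partial d=\Psi^0. \tag{2}$$

*Proof.* Given a derivation of $\Psi$ with cells $h$, stamp the head of each node with its depth and its calls with its depth plus one. Each call cancels the head of the corresponding child, which gives (2).

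Conversely, (2) says that the cells of $D$ are exactly $h$, and that the heads of $D$ are exactly the calls of $D$ together with $\Psi^0$, with multiplicities. Fix a bijection witnessing the latter. One instance is matched with $\Psi^0$; call it the root. Every other instance is matched with a call of some instance, its parent. Head stamps strictly decrease along parent links, so every chain of parents ends at the root. Thus $D$ forms a single derivation of $\Psi$, with cells $h$. ∎

### 3.4 The partial sums are small

A *tag* is an integer combination of cells and stamped atoms whose coefficients have absolute values summing to at most $4w+1$. A *step* is an instance $r$ with a tag $\delta$ on its head and tags $\delta_1,\dots,\delta_k$ on its calls. The step is *balanced* if
$$\delta=\delta_1+\dots+\delta_k+\mathrm{cells}(r)+\sum_{d\in D}\partial d \tag{3}$$
for some multiset $D$ of at most $w+1$ stamped instances. Renamings preserve balanced steps.

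A *tagged derivation* is a derivation with a tag at every node. Each node then determines a step, whose calls carry the tags of the children. Claims and shapes ignore tags.

**Lemma 3.** *Assume (Conn), and let $T$ be a proper derivation of $\Phi$. Then $h(T)\models\psi$ iff $T$ can be tagged so that every step is balanced and the root has tag $\Psi^0$.*

*Proof.* Given such tags, adding (3) over all nodes gives (2) for $h(T)$, and Lemma 2 applies.

For the converse we first note:

$(\ast)$ *A non-constant location $\ell$ that occurs both in $T_v$ and at a node outside $T_v$ occurs in the head of $v$.*

Indeed, start at either occurrence and move to the parent for as long as $\ell$ is in the head of the current node. Each walk ends at a node where $\ell$ is new. Since $T$ is proper, both end at the same node. The walk that starts outside $T_v$ stays outside, so the other walk leaves $T_v$ through the head of $v$.

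Now let $U$ be a derivation of $\Psi$ with $h(U)=h(T)$, stamped by depth. Place the root of $U$ at the root of $T$. Every other node of $U$ has exactly one cell; place it at the node of $T$ that has this cell. At most $w+1$ nodes are placed at each node of $T$. Put
$$\delta_v=h(T_v)+\sum_{d\text{ placed in }T_v}\partial d .$$
These combinations satisfy (3), and the root receives $\Psi^0$. We must show that $\delta_v$ is a tag when $v$ is not the root.

Call a node of $U$ *inside* if it is placed in $T_v$. The root of $U$ is not inside. In $\delta_v$, the cell of each inside node cancels against $h(T_v)$. A call cancels the head of the corresponding child whenever both nodes are inside. What remains is some of the cells of the root of $U$, and one signed atom for each edge of $U$ with exactly one end inside.

The cells of the root of $U$ and the edges leaving it contribute at most $w$ terms. Consider any other edge with exactly one end inside, and let $\ell$ be the address of the child's cell. By (Conn), $\ell$ is a constant or a field of the parent's cell. One of these two cells lies in $T_v$ and the other outside it. So by $(\ast)$, $\ell$ is a constant or an argument of the head of $v$. There are at most $3w+1$ such locations, and different edges give different $\ell$ because $h(U)$ is a heap. Hence $\delta_v$ has at most $4w+1$ terms. ∎

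### 3.5 From steps to a finite automaton

We use nondeterministic top-down automata on finite trees. A transition $q\to a(q_1,\dots,q_k)$ accepts $a(t_1,\dots,t_k)$ from state $q$ if each $t_i$ is accepted from $q_i$. A *tagged atom* is a pair consisting of a predicate atom over locations and a tag.

**Lemma 4.** *Let $\mathcal S$ be a set of steps closed under renaming, and let $X_0$ be a tagged atom. The shapes of the proper tagged derivations of $X_0$ with all steps in $\mathcal S$ form the language of a tree automaton with $n^{O(w^2)}$ states.*

*Proof.* A claim is *visible* in a tagged atom $X$ if its location is a constant or occurs in $X$, tag included. The states are the patterns $[X,M]$, where $M$ is a set of claims visible in $X$. The initial states are those of the form $[X_0,M]$.

Take a step of $\mathcal S$ with instance $r$, tagged head $X$ and tagged calls $X_1,\dots,X_k$. Take sets $M,M_1,\dots,M_k$ of claims visible in $X,X_1,\dots,X_k$ respectively. Include the transition
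$$[X,M]\to[r]\big([X_1,M_1],\dots,[X_k,M_k]\big)$$
if the list consisting of the claims of $r$ and the elements of $M_1,\dots,M_k$ satisfies:

1. no claim occurs in it twice;
2. those of its claims that are visible in $X$ belong to $M$.

We show by induction on $t$:

> $t$ is accepted from $[X,M]$ iff $X$ has a proper tagged derivation of shape $t$, with steps in $\mathcal S$, all of whose claims visible in $X$ belong to $M$.

Given such a derivation, let $M_i$ be the set of claims of its $i$-th subderivation that are visible in $X_i$. Conditions 1 and 2 hold, and the induction hypothesis applies to the subderivations.

Conversely, consider the first transition of an accepting run. After a renaming, we may assume that it arises from a step with head exactly $X$ and from the set $M$ itself. By induction we obtain derivations $T_i$ for the pairs $(X_i,M_i)$. In each $T_i$, rename all locations that are neither constants nor in $X_i$ to fresh locations, occurring neither in the step nor in any other $T_j$. This preserves $X_i$, $M_i$, the shape, properness and membership of steps in $\mathcal S$.

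Attach the $T_i$ below the step. A claim of $T_i$ either belongs to $M_i$ or concerns a fresh location. In the second case it is made nowhere else and is not visible in $X$. So condition 1 shows that the result is proper, and condition 2 shows that its claims visible in $X$ lie in $M$. This completes the induction.

Finally, a tagged atom contains $O(w)$ predicate symbols and stamps and $O(w^2)$ occurrences of locations. Up to renaming, its stamps and locations come from fixed pools of size $O(w^2)$. There are $2^{O(w^2)}$ choices of $M$, so there are $n^{O(w^2)}$ states. ∎

### 3.6 The algorithm

Apply Lemma 4 twice. With all steps and $X_0=(\Phi,0)$, it gives an automaton for $P$. With the balanced steps and $X_0=(\Phi,\Psi^0)$, it gives an automaton for $Q$, by Lemma 3.

Both automata can be built by enumeration. A transition, together with a witness $D$ for (3), involves $O(w)$ rules, $O(w^2)$ predicate symbols and stamps, and $O(w^3)$ occurrences of locations. It therefore suffices to draw locations and stamps from pools of size $O(w^3)$. Patterns are compared by trying all correspondences between their locations and between their stamps. This takes time $n^{O(w^3)}$.

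To test $P\subseteq Q$, associate with each tree the pair of sets of states from which the two automata accept it. This pair is determined by the root label and the pairs of the at most $w$ immediate subtrees. There are $2^{n^{O(w^2)}}$ possible pairs, so all pairs that occur can be computed by saturation in time $2^{n^{O(w^2)}}$. Inclusion fails iff some such pair contains an initial state of the first automaton and none of the second.

By (1), running this test for each store decides validity. The total time is $2^{n^{O(w^2)}}=2^{2^{O(w^2\log n)}}$. This proves part 1 of the Theorem. ∎

## 4. The lower bound

The parameters of a predicate can hold a binary counter. We show that one counter suffices for hardness.

Consider trees with a leaf symbol $\mathsf{end}$, a binary symbol $\mathsf{fork}$, and a finite set of unary *letters*. A *counter automaton* with $m$ bits, where $m$ is given in unary, is a top-down automaton with states $(q,i)$. Here $q$ is a control state and $0\le i<N=2^m$. It starts in $(q_0,0)$ and is given by transitions
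$$q\to\mathsf{end},\qquad q\to\mathsf{fork}(q',q''),\qquad q\to a(q').$$
A fork copies the counter to both children. Each letter transition carries one of three instructions:

- *keep* leaves $i$ unchanged;
- *inc* requires $i<N-1$ and adds one;
- *wrap* requires $i=N-1$ and resets $i$ to $0$.

**Lemma 5.** *Language inclusion between two counter automata with the same number of bits is 2EXPTIME-hard.*

*Proof.* Every language in 2EXPTIME is decided by an alternating Turing machine in space $2^{\mathrm{poly}}$ [2]. As usual, we may assume that the machine has one tape, that all its computation paths halt, and that each non-halting configuration has two successors, indexed by *directions* $\mathsf L$ and $\mathsf R$.

Given an input $u$, choose $m$ polynomial in $|u|$ such that $N-2$ bounds the space used. Write configurations as words of length $N$ over a fixed alphabet $\Gamma$, with a marker at each end and exactly one letter carrying the head and state. There are functions $F_{\mathsf L},F_{\mathsf R}:\Gamma^3\to\Gamma$ such that, for every reachable non-halting configuration $c$ and $1<j<N$, letter $j$ of the $b$-successor of $c$ is $F_b(c_{j-1},c_j,c_{j+1})$. Our letters are those of $\Gamma$ and the two directions.

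A *candidate* is a configuration, written as a chain of $N$ nodes, followed by

- $\mathsf{end}$, if the configuration is accepting;
- $\mathsf L(t)$ or $\mathsf R(t)$, if it is existential;
- $\mathsf{fork}(\mathsf L(t),\mathsf R(t'))$, if it is universal.

Here $t$ and $t'$ are arbitrary candidates, and rejecting configurations are not allowed. The first automaton accepts the candidates that begin with the initial configuration on $u$. Its counter checks the length of each configuration, and $O(|u|+1)$ control states check the rest.

An *error* is a branch on which three consecutive nodes carry letters $\alpha,\beta,\gamma\in\Gamma$, the next direction is $b$, and the $N$-th $\Gamma$-letter after $\beta$ lies beyond that direction and differs from $F_b(\alpha,\beta,\gamma)$. In a candidate, that letter occupies the position of $\beta$ in the next configuration. By induction from the root, a tree accepted by the first automaton is therefore an accepting computation tree iff it has no error.

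The second automaton accepts the trees with an error. It guesses the branch and the triple, keeps $\alpha,\beta,\gamma,b$ in its control state, and accepts every subtree off the branch. Its counter stays at $0$ up to and including $\beta$. It reads later $\Gamma$-letters with *inc* until it reads one with *wrap*, which is necessarily the $N$-th. It checks this letter and accepts everything below it.

Inclusion thus holds iff the machine rejects $u$. The construction takes polynomial time, and 2EXPTIME is closed under complement. ∎

*Proof of part 2 of the Theorem.* Take two counter automata with $m$ bits, disjoint sets of control states, and initial control states $q_0$ and $q_0'$. We use $\kappa=2$; for larger $\kappa$, pad with $\bot$.

Let $\mathbf c$ be a list of variables consisting of $\hat0$, $\hat1$ and one variable $\hat a$ for each letter $a$. Let $\mathbf b=(b_1,\dots,b_m)$ hold the counter, least significant bit first. Each control state becomes a predicate, and the three kinds of transition become rules:
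$$\begin{aligned}
q(x,\mathbf b,\mathbf c)&\Leftarrow x\mapsto(\bot,\bot),\\
q(x,\mathbf b,\mathbf c)&\Leftarrow x\mapsto(y,z)*q'(y,\mathbf b,\mathbf c)*q''(z,\mathbf b,\mathbf c),\\
q(x,\mathbf b,\mathbf c)&\Leftarrow x\mapsto(\hat a,y)*q'(y,\mathbf b',\mathbf c)*E.
\end{aligned}$$
The equations $E$ and the tuple $\mathbf b'$ implement the instruction:

| Instruction | $E$ | $\mathbf b'$ |
|---|---|---|
| keep | none | $\mathbf b$ |
| inc (one rule for each $j\le m$) | $b_1\approx\hat1*\dots*b_{j-1}\approx\hat1*b_j\approx\hat0$ | $(\hat0,\dots,\hat0,\hat1,b_{j+1},\dots,b_m)$ |
| wrap | $b_1\approx\hat1*\dots*b_m\approx\hat1$ | $(\hat0,\dots,\hat0)$ |

Let $\Delta$ be the $*$-conjunction of the disequations between distinct variables of $\mathbf c$, and put
$$\varphi=q_0(x,\hat0,\dots,\hat0,\mathbf c)*\Delta,\qquad \psi=q_0'(x,\hat0,\dots,\hat0,\mathbf c).$$
This problem is constructed in polynomial time. Its rules are progressing, connected and established. Disequations occur only in $\varphi$, and $\varphi$ and $\psi$ have the same free variables, so the problem is safe.

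Fix a store $s$ that is injective on $\mathbf c$; for other stores $\varphi$ has no model. Say that a heap *encodes* a tree if its cells correspond bijectively to the nodes, the root has address $s(x)$, and each cell has the fields displayed above for the label of its node, with $y,z$ standing for the addresses of the children. The rules simulate the transitions exactly. So a heap satisfies $\varphi$ (respectively $\psi$) iff it encodes a tree accepted by the first (respectively second) automaton. Hence inclusion implies validity.

Conversely, suppose that $t$ is accepted only by the first automaton. Choose an injective store $s$, and encode $t$ using addresses outside $s(\mathbf c)$. The first field of each cell then determines its label: it is $\bot$ for $\mathsf{end}$, $s(\hat a)$ for the letter $a$, and an address of the heap for $\mathsf{fork}$. This heap encodes no other tree, so it satisfies $\varphi$ and not $\psi$.

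Validity is therefore equivalent to inclusion, and Lemma 5 completes the proof. ∎
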